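\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Simultaneous approximation]
{A smaller exponent for simultaneous approximation to a real number, its square, and its cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

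\begin{abstract}
Let $\xi$ be a real number with $[\bQ(\xi):\bQ]>3$. Roy proved that the exponent of
uniform rational approximation to $(1,\xi,\xi^2,\xi^3)$ is at most $0.4245\dots$, and
later that this bound is not optimal. We lower it to $1/2.3619<0.4234$. The proof uses
multiplication in the cubic fields attached to the hyperplanes spanned by consecutive
minimal points.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge1$ and $\xi\in\bR$, let $\hlambda_n(\xi)$ denote, as in \cite{BL}, the supremum
of the real numbers $\lambda$ such that the system
\[
 |x_0|\le X,\qquad \max_{1\le i\le n}|x_0\xi^i-x_i|\le X^{-\lambda}
\]
has a non-zero integer solution for every large $X$. Assume that $[\bQ(\xi):\bQ]>n$.
Davenport and Schmidt \cite{DS} gave the first upper bounds for this exponent and applied
them to approximation by algebraic integers. Their bound $(\sqrt5-1)/2$ for $n=2$ is
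optimal by \cite{R2004}. For larger $n$, improvements can be found in
\cite{Ba,La,PR,R2008,Schl}. For $n=3$, their bound is $1/2$, and the best result so far is
the following one, where $\gamma=(1+\sqrt5)/2$ and $\lambda_3\cong0.4245$ is the smaller
root of $T^2-\gamma^3T+\gamma$.

\begin{theorem}[Roy \cite{R2008,R2025}]
\label{thm:Roy}
Let $\xi\in\bR$ satisfy $[\bQ(\xi):\bQ]>3$, and let $c,\lambda>0$. If the system
\[
 |x_0|\le X,\qquad \max_{1\le i\le 3}|x_0\xi^i-x_i|\le cX^{-\lambda}
\]
has a non-zero solution in $\bZ^4$ for every large $X$, then $\lambda<\lambda_3$.
\end{theorem}

Roy notes in \cite{R2025} that his argument could be made to give a small explicit gain over
$\lambda_3$, but does not compute one. Our main result is the following.

\begin{theorem}
\label{thm:main}
The hypotheses of Theorem \ref{thm:Roy} imply that $\lambda<1/2.3619$. In particular,
$\hlambda_3(\xi)<0.4234$ for each $\xi\in\bR$ with $[\bQ(\xi):\bQ]>3$.
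\end{theorem}

By \cite[\S2, Lemma 1]{DS}, if the above system has no non-zero solution for arbitrarily
large values of $X$, then $\xi$ is approximable with exponent $1+1/\lambda$ by algebraic
integers of degree at most $4$. So the exponent $3.3556\dots$ of \cite{R2008} improves as
follows, where $H(\alpha)$ is the naive height.

\begin{corollary}
For each $\xi\in\bR$ with $[\bQ(\xi):\bQ]>3$, there are a constant $c'>0$ and infinitely
many algebraic integers $\alpha$ of degree at most $4$ with
$|\xi-\alpha|\le c'H(\alpha)^{-3.3619}$.
\end{corollary}

We do not determine the least upper bound for $\hlambda_3$. Our constant only reflects the
range of validity of one inequality in Section \ref{sec:div}, and we do not expect it to be
optimal.

The general plan is that of \cite{R2025}. We show that the hyperplanes spanned by
consecutive minimal points follow a pattern of period two, and then we rule out this
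pattern. However, \cite{R2025} relies on the fact that, for $\lambda=\lambda_3$, the
relative sizes of the minimal points are known up to bounded factors. This fails for smaller
$\lambda$, and we use divisibility arguments in its place.

Section \ref{sec:not} recalls what we need from \cite{R2008}. In Sections \ref{sec:field} and
\ref{sec:AB}, we identify each of the hyperplanes with a cubic field and estimate products in
this field by means of Bezoutians. The underlying algebra is classical (see \cite{Wo} for
the rings and ideals attached to a binary form). Sections \ref{sec:first} and \ref{sec:rel}
extend to our value of $\lambda$ some results of Roy, namely \cite[Corollary 6.3]{R2008} and
\cite[Corollaries 5.3 and 7.3]{R2025}. Extensions of this kind are announced without proof in
\cite{R2025}. The main new arguments come afterwards. In Section \ref{sec:div}, a divisibility
property forces the pattern of period two. In Section \ref{sec:final}, we sharpen a relation
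stated in the addendum of \cite{R2025} and derive a contradiction from it.

\section{Notation and preliminaries}
\label{sec:not}

We put $\theta=1.3619$ and
\begin{gather*}
 \lambda=\frac1{1+\theta}\cong0.423388,\qquad \iota=\frac1\theta\cong0.734268,\\
 \kappa=\theta-\iota\cong0.627632,\qquad R=\frac{\kappa}{1-\kappa}\cong1.685513 .
\end{gather*}
We assume that $\xi$ satisfies the hypotheses of Theorem \ref{thm:Roy} for this $\lambda$ and
some $c$, and we seek a contradiction. Implied constants may depend on $\xi$ and $c$.

Points and polynomials carry the maximum norm. For $\uz=(z_0,\dots,z_k)\in\bR^{k+1}$ with
$k\le3$, we set $L(\uz)=\max_i|z_0\xi^i-z_i|$, and we view $\uz$ as the linear form on
$\bR[T]_{\le k}$ that maps $T^i$ to $z_i$. Thus
\begin{equation}
\label{eq:pair}
 \uz(G)=z_0G(\xi)+\cO(\norm{G}L(\uz)).
\end{equation}
We say that $G$ \emph{kills} $\uz$ if $\uz(G)=0$. We write $\uz^-$ (resp.\ $\uz^+$) for $\uz$
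without its last (resp.\ first) coordinate. A polynomial is called \emph{linear} if its degree
is at most $1$. For $G=G_1T+G_0$, we put $G\cdot\uz=G_0\uz^-+G_1\uz^+$.

Let $(\ux_i)_{i\ge1}$ be a sequence of minimal points for $\xi$ in $\bZ^4$, as in
\cite[\S2]{R2008}. These are primitive points for which $X_i=\norm{\ux_i}$ increases,
$L_i=L(\ux_i)$ decreases, and $L_i\ll X_{i+1}^{-\lambda}$. The height $H(S)$ of a rational
subspace $S$ is the norm of the exterior product of a basis of its integer points. It satisfies
$H(S^\perp)=H(S)$ and Schmidt's inequality $H(S\cap S')H(S+S')\ll H(S)H(S')$
\cite[Chap.~I, \S8]{Sc}. Since $\lambda>\sqrt2-1$, the following facts hold by
\cite[Lemmas 2.3, 2.4, 3.1, 4.1 and Proposition 5.2]{R2008}.
\begin{itemize}
\item[(M1)] A proper rational subspace of $\bR^4$ contains finitely many $\ux_i$.
\item[(M2)] The points $\ux_{i-1},\ux_i$ form a basis of the integer points of the plane that
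 they span, and this plane has height $\asymp X_iL_{i-1}$.
\item[(M3)] For large $i$, the points $\ux_i^-,\ux_i^+$ span a plane $V_i$ of $\bR^3$, and we
 have $V_i\ne V_{i+1}$ and $X_iL_{i-1}L_i\gg1$.
\end{itemize}

Let $i_1<i_2<\cdots$ be the indices $i$ for which $\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly
independent. Unlike \cite{R2008,R2025}, we index everything by the position in this list. We put
\[
 \uy_n=\ux_{i_n},\quad W_n=\bR\uy_n+\bR\uy_{n+1},\quad U_n=W_{n-1}+W_n,\quad
 J=\{n\,;\,U_n\ne U_{n+1}\}.
\]
The plane $W_n$ contains each $\ux_i$ with $i_n\le i\le i_{n+1}$, the space $U_n$ is a
hyperplane, and $J$ is infinite by (M1). We also define
\begin{gather*}
 x_n=\log\norm{\uy_n},\qquad l_n=-\log L(\uy_n),\qquad u_n=-\log L_{i_{n+1}-1},\\
 h_n=\log H(W_n),\qquad p_n=\log H(U_n).
\end{gather*}
All five quantities tend to infinity, and $l_n\le u_n\le l_{n+1}$. For a non-zero
$G\in\bZ[T]_{\le3}$, we denote by $G^*$ its primitive part, and we put
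\[
 N(G)=\log\norm{G},\qquad v(G)=-\log|G(\xi)|,\qquad \tau(G)=N(G)+v(G).
\]
The symbol $\sim$ means equality up to a non-zero rational factor. Such a factor does not
affect $\tau$.

\subsection*{Conventions}
Each argument below involves a bounded number of indices around an index $n$ that runs through
an infinite set. We usually shift the numbering so that $n$ becomes $0$. Between logarithmic
quantities, $a\le b$ means that $a-b$ is bounded above, $a=b$ means that $a-b$ is bounded, and
$a<b$ means that $b-a$ tends to infinity. After passing to a subsequence, we always have either
$a<b$ or $a\ge b$. When we take $p_0$ (or $l_0$) \emph{as the unit}, a constant term $t$ in such
a relation stands for $tp_0$ (or $tl_0$).

\begin{lemma}
\label{lem:basic}
We have $h_n\le\theta l_n$ and $x_{n+1}=h_n+u_n$. The quantities
\[
 k_n:=u_n-l_n,\qquad m_n:=h_n-p_n-u_{n-1},\qquad \beta_n:=h_n-l_{n+1}
\]
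are $\ge0$. Moreover $l_{n+1}\le\theta l_n$ and $p_n+m_n\le\kappa l_n$. If $n\in J$, then
$p_{n+1}\ge h_n-p_n\ge u_{n-1}$.
\end{lemma}

\begin{proof}
The first two relations come from (M2) with $i=i_n+1$ and $i=i_{n+1}$. Schmidt's inequality
gives $x_n+p_n\le h_{n-1}+h_n$, that is $m_n\ge0$. For $n\in J$, it also gives
$h_n\le p_n+p_{n+1}$. By (M3) with $i=i_{n+1}$, we have $\beta_n\ge0$. The rest follows from
these.
\end{proof}

This lemma will be used without further reference. Let $P_n\in\bZ[T]_{\le3}$ be a primitive
polynomial that kills $U_n$. By \eqref{eq:pair}, we have
\begin{equation}
\label{eq:P}
 v(P_n)\ge x_{n+1}+l_{n+1}-p_n,\qquad
 \log|\uy_j(P_n)|\le p_n+x_j-x_{n+1}-l_{n+1}\quad(j>n).
\end{equation}

\begin{lemma}
\label{lem:w}
A non-zero $G\in\bZ[T]$ satisfies $v(G)\le N(G)/\lambda$ if it is linear, and
$v(G)\le\theta N(G)/\lambda$ if its degree is $2$. For large $n$, the polynomial $P_n$ is
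irreducible of degree $3$.
\end{lemma}

\begin{proof}
The linear case is \cite[Lemma 2.2]{R2008}. For a quadratic $G$, take the least index $i$ in
the range of (M3) for which $\norm{G}L_i$ is below a small constant. Then
$X_i\ll\norm{G}^{1/\lambda}$, and $X_{i+1}\ll X_i^\theta$ by (M3). Since $G$ does not kill both
$V_i$ and $V_{i+1}$, the formula \eqref{eq:pair} gives $X_{i+1}|G(\xi)|\gg1$, as required.
Finally, \eqref{eq:P} yields $v(P_n)\ge u_{n-1}+u_n+l_{n+1}\ge(2+\iota)l_n\ge4p_n$. As
$\theta/\lambda<4$, the polynomial $P_n$ is not a product of factors of degree at most $2$.
\end{proof}

Let $Q_n=\det\big((1,T,T^2),\uy_n^-,\uy_n^+\big)$. For large $n$ it is non-zero, and it spans
the space of all $Q\in\bR[T]_{\le2}$ such that $Q$ and $TQ$ kill $\uy_n$.

\begin{lemma}
\label{lem:Q}
We have $N(Q_n)\le x_n-l_n$, $v(Q_n)\ge2l_n$ and $N(Q_n^*)\ge u_{n-1}$. If a primitive
$Q\in\bZ[T]_{\le2}$ satisfies $N(Q)<l_n$ and $v(Q)>x_n$, then
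\[
 N(Q)\le x_n-l_n\quad\text{and}\quad v(Q)\ge2l_n.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the multilinearity of the determinant. For the third, put
$i=i_n$. As $Q_n^*$ kills $V_i$ but not $V_{i-1}$, the formula \eqref{eq:pair} gives first
$X_i|Q_n^*(\xi)|\ll\norm{Q_n^*}L_i$ and then $1\ll\norm{Q_n^*}L_{i-1}$. In the last assertion,
the integers $\uy_n(Q)$ and $\uy_n(TQ)$ vanish by \eqref{eq:pair}, so $Q=\pm Q_n^*$.
\end{proof}

For linear polynomials $G=G_1T+G_0$ and $G'=G_1'T+G_0'$, we put
$[G,G']=G_1G_0'-G_0G_1'$. This equals $G_1G'(\xi)-G_1'G(\xi)$. Hence
\begin{align}
 \log|[G,G']|&\le\max\{N(G)-v(G'),\,N(G')-v(G)\},\label{eq:br1}\\
 \log|[G,G']|&=N(G')-v(G)\qquad\text{if }\ \tau(G)<\tau(G').\label{eq:br2}
\end{align}

\section{Bezoutians and cubic fields}
\label{sec:field}

For $P,F\in\bR[T]_{\le3}$ and $\uz\in\bR^3$, we define
\[
 \cB(P,F;\uz)=\uz\Big(\frac{P(T)F(S)-P(S)F(T)}{T-S}\Big)\in\bR[T]_{\le2},
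\]
where $\uz$ acts on the variable $S$. This is a bilinear function of $P\wedge F$ and $\uz$, with
integer coefficients. We write $P^\sharp=(P(T)-P(\xi))/(T-\xi)$.

\begin{lemma}
\label{lem:bez}
Put $H=\norm{P\wedge F}$ and $M=F(\xi)P-P(\xi)F$. For $\uz\in\bR^3$, the polynomial
$Z=\cB(P,F;\uz)$ satisfies
\begin{equation}
\label{eq:bez1}
 \norm{Z}\ll\norm{\uz}\,\norm{M}+HL(\uz),\qquad |Z(\xi)|\ll\norm{\uz}\,\norm{M}.
\end{equation}
If $P$ kills a point $\uy=(y_0,\dots,y_3)\in\bR^4$, then
\begin{equation}
\label{eq:bez2}
 \uy(F)P=y_0M+\cO(HL(\uy)),\qquad \cB(P,F;\uy^-)=\uy(F)P^\sharp+\cO(HL(\uy)).
\end{equation}
\end{lemma}

\begin{proof}
The quotient in the definition of $\cB$ is symmetric in $S$ and $T$, has norm $\ll H$, and
equals $M^\sharp$ at $S=\xi$. Thus $Z=z_0M^\sharp+\cO(HL(\uz))$ and $Z(\xi)=\uz(M^\sharp)$, which
gives \eqref{eq:bez1}. The first part of \eqref{eq:bez2} follows by applying $\uy$ to
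$P(T)F(S)-P(S)F(T)$. It implies that $y_0M^\sharp=\uy(F)P^\sharp+\cO(HL(\uy))$, whence the second
part.
\end{proof}

Now fix a large $n$, and put $P=P_n$, $U=U_n$ and $p=p_n$. By Lemma \ref{lem:w}, the ring
$\bK=\bQ[T]/(P)$ is a cubic field. We identify each element of $\bK$ with its representative of
degree at most $2$. For $\zeta\in\bK$, let $\tr{\zeta}$ be the coefficient of $T^2$ in $\zeta$
divided by the leading coefficient of $P$. So $\zeta$ is linear if and only if $\tr{\zeta}=0$. The
bilinear form $\tr{\zeta\zeta'}$ is non-degenerate. Hence there is an isomorphism
$\uy\mapsto\eta_\uy$ from $U\cap\bQ^4$ to $\bK$ characterized by
\[
 \uy(G)=\tr{G\eta_\uy}\qquad\text{for each } G\in\bQ[T]_{\le3}.
\]
When $\uy_j\in U$, we write $\eta_j$ for its image. The elements of $\bK$ that kill two given
independent points of $U\cap\bQ^4$ form a line over $\bQ$.

By Euler's lemma, the coefficients of $1,S,S^2$ in $(P(T)-P(S))/(T-S)$ form the basis of $\bK$
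dual to $1,T,T^2$. Moreover, the quotient defining $\cB$ is congruent to
$F(T)(P(T)-P(S))/(T-S)$ modulo $P(T)$. For $F\in\bQ[T]_{\le3}$, a linear $G\in\bQ[T]$ and
$\uy\in U\cap\bQ^4$, we deduce that
\begin{equation}
\label{eq:prod}
 FG\eta_\uy=\cB(P,F;G\cdot\uy).
\end{equation}
In particular, $FG\eta_\uy$ has integer coefficients when $F$, $G$ and $\uy$ do.

\begin{proposition}
\label{prop:field}
Let $F,F'\in\bZ[T]_{\le3}$ and $\uy,\uy'\in U\cap\bZ^4$.
\begin{itemize}
\item[(i)] The element $D=\uy'(F')F\eta_\uy-\uy(F)F'\eta_{\uy'}$ is a linear polynomial of
$\bZ[T]$ with
\[
 \norm{D}\ll|\uy'(F')|\,\norm{P\wedge F}\,L(\uy)+|\uy(F)|\,\norm{P\wedge F'}\,L(\uy').
\]
\end{itemize}
Suppose further that $\uy_i,\uy_j\in U$ with $i\le j$, that $F$ kills $\uy_j$, and that
$\log\norm{P\wedge F}\le h$.
\begin{itemize}
\item[(ii)] We have $\log|\uy(F)|\le h-p+\max\{\log\norm{\uy}-x_j-l_j,\ \log L(\uy)\}$.
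\item[(iii)] We have $v(F\eta_i)\ge x_j+l_j-x_i-h$, and $N(FG\eta_i)\le h+N(G)-l_i$ for each
non-zero linear $G\in\bZ[T]$.
\item[(iv)] The linear form $G\mapsto\tr{F\eta_i^2G}$ on $\bQ[T]_{\le2}$ is a point $\uz\in\bZ^3$
with
\[
 \log L(\uz)\le h-2l_i,\qquad \log\norm{\uz}\le h+\max\{2x_i-x_j-l_j,\,-2l_i\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In (i), we have $\tr{D}=0$, and the main terms given by the second part of \eqref{eq:bez2} cancel.
With the notation of Lemma \ref{lem:bez}, the first part of \eqref{eq:bez2} applied to $\uy_j$
gives
\[
 \norm{M}\ll HL(\uy_j)/\norm{\uy_j}\le HL(\uy_i)/\norm{\uy_i}.
\]
Then (ii) follows from \eqref{eq:bez2}, and (iii) from \eqref{eq:bez1} and \eqref{eq:prod}.

For (iv), we note that $\uz(GG')=(G'\cdot\uy_i)(Z)$ with $Z=\cB(P,F;G\cdot\uy_i)$, for all linear
$G,G'$ over $\bQ$ and so also over $\bR$. This shows that $\uz\in\bZ^3$. For $G\in\{1,T-\xi\}$ and
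$G'\in\{1,T\}$, the estimates \eqref{eq:bez1} and \eqref{eq:pair} give $\norm{Z}\ll HL(\uy_i)$ and
\[
 |\uz(GG')|\ll\norm{\uy_i}\,\norm{G\cdot\uy_i}\,\norm{M}+HL(\uy_i)^2.
\]
Both bounds follow, because $\norm{(T-\xi)\cdot\uy_i}\ll L(\uy_i)$.
\end{proof}

\section{The polynomials $A_n$ and $B_n$}
\label{sec:AB}

For each large $n$, choose a basis $(F,F')$ of the group of polynomials of $\bZ[T]_{\le3}$ that
kill $W_n$, so that $\norm{F\wedge F'}=H(W_n)$. We define
\[
 \varphi_n(\uy)=\cB(F,F';\uy^-)\quad(\uy\in W_n),\qquad
 A_n=\varphi_n(\uy_n),\qquad B_n=\varphi_n(\uy_{n+1}).
\]
Let $U$ be any of our hyperplanes that contains $W_n$, with its polynomial $P$ and its field
$\bK$. Since $P$ is primitive, we have $F\wedge F'=P\wedge F_n$ for some
$F_n\in\bZ[T]_{\le3}$. Then $\varphi_n(\uy)=F_n\eta_\uy$ for each rational $\uy\in W_n$, and so
\begin{equation}
\label{eq:AB}
 A_n=F_n\eta_n,\qquad B_n=F_n\eta_{n+1},\qquad A_n\eta_{n+1}=B_n\eta_n .
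\end{equation}
Thus $A_n$ and $B_n$ are non-zero linear polynomials of $\bZ[T]$.
Proposition \ref{prop:field}~(iii) gives
\begin{equation}
\label{eq:ABest}
 N(A_n)\le(\theta-1)l_n,\qquad v(A_n)\ge u_n+l_{n+1}-x_n,\qquad N(B_n)\le\beta_n .
\end{equation}

Let $K_n$ be the index of $\bZ\uy_n+\bZ\uy_{n+1}$ in $W_n\cap\bZ^4$. As
$\norm{\uy_n\wedge\uy_{n+1}}\ll\norm{\uy_{n+1}}L(\uy_n)$, we have $\log K_n\le k_n$. The bivector
$K_nF\wedge F'$ is dual to $\pm\uy_n\wedge\uy_{n+1}$. Expanding $\cB$ in its coordinates, we find
\begin{equation}
\label{eq:minors}
\begin{aligned}
 \pm K_nA_n&=\det(\uy_n^-,\,\uy_n^+,\,\uy_{n+1}^+-T\uy_{n+1}^-),\\
 \pm K_nB_n&=\det(\uy_{n+1}^-,\,\uy_{n+1}^+,\,\uy_n^+-T\uy_n^-).
\end{aligned}
\end{equation}
So $A_n$ and $B_n$ correspond to the points $C_{i,i+1}$ and $C_{j,j-1}$ of \cite{R2008,R2025}, for
$i=i_n$ and $j=i_{n+1}$. The next lemma plays the role of \cite[Proposition 4.4]{R2025}.

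\begin{lemma}
\label{lem:prop}
In the field attached to $U_n$, suppose that an element $F$ kills $\uy_{n-1}$ and satisfies
$F\eta_n\sim F_{n-1}\eta_{n+1}$. Then $A_n\sim A_{n-1}$ and $B_n\sim F\eta_{n-1}$.
\end{lemma}

\begin{proof}
Put $\zeta=F_{n-1}\eta_{n-1}/\eta_n$. Both $\zeta\eta_n=A_{n-1}$ and
$\zeta\eta_{n+1}\sim F\eta_{n-1}$ are linear. So $\zeta$ kills $\uy_n$ and $\uy_{n+1}$, which means
that $\zeta\sim F_n$.
\end{proof}

\section{First step}
\label{sec:first}

\begin{proposition}
\label{prop:first}
Infinitely many indices lie outside of $J$.
\end{proposition}

\begin{proof}
Suppose the contrary. Then $\theta l_n\ge u_{n-1}+u_{n-2}$ for all large $n$. Since
$x_n\le\theta l_{n-1}+u_{n-1}$, we deduce from \eqref{eq:ABest} that
\begin{equation}
\label{eq:vA}
\begin{aligned}
 v(A_n)&\ge(1+\iota)u_n-(1-\iota)u_{n-1}-\theta l_{n-1}\\
 &\ge1.273\,l_{n-2}-0.355\,l_{n-1}\ge0.789\,l_{n-2}>N(A_{n-1}).
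\end{aligned}
\end{equation}
Call $n$ a \emph{break} if $A_{n-1}\not\sim A_n$. At a break, \eqref{eq:br1} and \eqref{eq:vA}
force $N(A_n)\ge v(A_{n-1})$, and so
\begin{equation}
\label{eq:break}
 (2-\theta)l_n+u_{n-1}\le\theta l_{n-2}+u_{n-2}.
\end{equation}
As $l_n\ge\iota(u_{n-1}+u_{n-2})$, this gives $u_{n-1}\le1.29\,u_{n-2}$ and then
$u_n\ge1.3\,u_{n-1}$. Therefore two large consecutive indices are never both breaks.

We claim that one of them is always a break. Otherwise $A_0\sim A_1\sim A_2$, after a shift. Let
$A$ be their primitive part. From $x_{-1}\le\theta l_{-2}+u_{-2}$ and $l_{-2}\le u_{-2}$, we get
\[
 u_{-2}\ge\lambda x_{-1},\quad l_{-1}\ge\iota u_{-2}+\iota^2l_{-2}\ge0.539\,x_{-1},\quad
 l_0\ge\iota(l_{-1}+u_{-2})\ge0.706\,x_{-1}.
\]
Hence $2v(A)\ge2v(A_2)\ge1.578\,l_0>x_{-1}$, while $2N(A)\le2(\theta-1)\theta l_{-1}<l_{-1}$.
Lemma \ref{lem:Q} applied to $A^2$ gives $v(A)\ge l_{-1}$ and $N(A)\le0.231\,x_{-1}$. Since
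$v(A_{-1})\ge0.245\,x_{-1}$ by \eqref{eq:ABest}, the integer $[A,A_{-1}]$ vanishes by
\eqref{eq:br1}. Then $N(A)\le(\theta-1)l_{-1}<\lambda v(A)$, against Lemma \ref{lem:w}. This proves
the claim.

So the large breaks are the integers of one parity. Put $s_n=l_n/u_{n-1}\ge1$. At a break,
\eqref{eq:break} gives, up to terms that tend to $0$,
\[
 1+(2-\theta)s_n\le\theta\,\frac{\theta l_{n-2}+u_{n-2}}{u_{n-3}+u_{n-2}}
 \le\frac{\theta(1+\theta)s_{n-2}}{1+s_{n-2}}\le1+0.99(2-\theta)s_{n-2}.
\]
For the middle inequality, we replaced $u_{n-2}$ by the smaller number $l_{n-2}$. The last one
holds because $(1+s)(1+0.99(2-\theta)s)-\theta(1+\theta)s$ has negative discriminant. Thus $s_n$
tends to $0$ along the breaks, which is absurd.
\end{proof}

\section{Algebraic relations in a repeated hyperplane}
\label{sec:rel}

In this section and the next, we consider a large index, shifted to $0$, with $0\notin J$ and
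$1\in J$. Then $U=U_0=U_1$ contains $\uy_{-1},\uy_0,\uy_1,\uy_2$. We work in the corresponding field
$\bK$, we take $p_0$ as the unit, and we put
\[
 l=l_0,\qquad e=k_{-1}+m_0,\qquad \sigma=k_0+m_1 .
\]
Thus $h_0=1+l_{-1}+e$ and $h_1=1+l+\sigma$. From $h_0\le\theta l$ and
$l_{-1}\ge\iota(l+\beta_{-1})$, we get
\begin{equation}
\label{eq:R1}
 l_{-1}+e\le\theta l-1,\qquad e+\iota\beta_{-1}\le\kappa l-1,\qquad
 x_0+m_0+e\le(1+\theta)(\theta l-1).
\end{equation}
Since $1\in J$, we have $\theta l_2\ge p_2+u_1\ge x_2-1$. As $x_2\ge(1+\iota)h_1+k_1$ and
$l_2=h_1-\beta_1$, this yields
\begin{equation}
\label{eq:R2}
 x_2\le\theta l_2+1,\qquad(1-\kappa)h_1+\theta\beta_1+k_1\le1,\qquad
 l+\sigma+k_1+3.657\beta_1\le R .
\end{equation}
In particular $1/\kappa\le l\le R$, and
\begin{equation}
\label{eq:num}
\begin{gathered}
 e\le0.058,\qquad\sigma+k_1\le0.093,\qquad\beta_1\le0.0253,\qquad
 \min\{\beta_{-1},\beta_1\}\le0.02,\\
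 h_{-1}\le1.765,\quad h_0\le2.296,\quad x_0+m_0\le3.06,\quad l_1\ge1.904,\quad l_2\ge2.567 .
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:two}
We have $-1\in J$. Hence, for every large $n\notin J$, both $n-1$ and $n+1$ belong to $J$.
\end{lemma}

\begin{proof}
Otherwise $1=p_{-1}\le\kappa l_{-1}$, so $l\ge\iota(1+1/\kappa)>R$. The second assertion follows
since $J$ is infinite.
\end{proof}

Consider the integers
\[
 d_0=\uy_1(F_{-1}),\qquad d_1=\uy_2(F_0),\qquad f=\uy_{-1}(F_0),\qquad\nu=\uy_2(F_{-1}).
\]
The first three are non-zero, and Proposition \ref{prop:field}~(ii) gives
\begin{equation}
\label{eq:d}
\begin{gathered}
 \log|d_0|\le k_0+m_0,\qquad\log|d_1|\le k_1+m_1,\\
 \log|f|\le e,\qquad\log|\nu|+h_0\le x_2-l+m_0 .
\end{gathered}
\end{equation}

\begin{proposition}
\label{prop:rel}
We have $d_1F_{-1}\eta_1=d_0F_0\eta_2$. Moreover $A_0\sim A_1$ and $B_{-1}\sim B_1$.
\end{proposition}

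\begin{proof}
By Proposition \ref{prop:field}~(i), the difference of the two sides lies in $\bZ[T]$, and the
logarithm of its norm is at most
\[
 \max\{k_1+m_1+h_{-1}-l_1,\ k_0+m_0+h_0-l_2\}.
\]
This is $<0$ by \eqref{eq:num}, so the difference vanishes. We conclude by Lemma \ref{lem:prop}
with $n=1$ and $F=F_{-1}$.
\end{proof}

We put $A=A_0^*$, $B=B_1^*$ and $b=N(B)$, and we write $B_1=gB$ and $B_{-1}=g'B$ with
$g,g'\in\bZ$. By \eqref{eq:ABest}, \eqref{eq:num} and Lemma \ref{lem:w}, we have
\begin{equation}
\label{eq:b}
 b\le\beta_{-1},\qquad b+\log|g|\le\beta_1,\qquad b\le0.02,\qquad v(B)\le b/\lambda .
\end{equation}
Thus $\tau(B)\le0.07$. Since $\tau(A)\ge v(A_0)\ge l+l_1-x_0\ge0.43$, we have $\tau(B)<\tau(A)$.

The polynomial $F=d_1F_{-1}-\nu F_0$ kills $\uy_0$ and $\uy_2$ but not $\uy_1$. So
\begin{equation}
\label{eq:CE}
 C:=F\eta_0=d_1B_{-1}-\nu A_0\qquad\text{and}\qquad E:=F\eta_2
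\end{equation}
are non-zero linear polynomials of $\bZ[T]$.

\begin{lemma}
\label{lem:C}
The following properties hold.
\begin{itemize}
\item[(i)] $N(E)\le x_2-l-l_2+m_0$ and $\tau(A)\le x_2-2l+m_0+v(B)$.
\item[(ii)] The difference $\omega=\tau(C)-\tau(A)$ satisfies
 \[ \omega\ge\log|g'|-v(B)+l+l_2-x_0-m_0>0. \]
\item[(iii)] $d_1^2[A_{-1},B]=f[E,B]$.
\item[(iv)] The map $\varphi_1$ sends the line $W_{-1}\cap W_1$ onto $\bR C$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:d} and \eqref{eq:num}, we have $\log\norm{P\wedge F}\le x_2-l+m_0$. So
Proposition \ref{prop:field}~(iii) gives the bound on $N(E)$, together with
\[
 N(C)\le x_2-2l+m_0,\qquad v(C)\ge l+l_2-x_0-m_0\ge1>v(d_1B_{-1}).
\]
By \eqref{eq:CE}, it follows that $v(\nu A_0)=v(d_1B_{-1})$. As $\tau(B)<\tau(A)$, we then get
$N(C)=N(\nu A_0)=\tau(A)-v(d_1B_{-1})$. This proves (i), and also (ii) because
$\omega=v(C)-v(d_1B_{-1})$.

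The line $W_{-1}\cap W_1$ is spanned by $\uy=d_1\uy_2-(\nu d_1/d_0)\uy_1$, and
Proposition \ref{prop:rel} gives $F_{-1}\eta_\uy=E$. Since $\uy(F_0)=d_1^2$, we have
$\uy\in(d_1^2/f)\uy_{-1}+\bQ\uy_0$. Therefore $E\in(d_1^2/f)A_{-1}+\bQ B$, which gives (iii).
Finally, $B_{-1}\sim B_1$ means that $F_1\sim F_{-1}\eta_0/\eta_2$. Hence
$F_1\eta_\uy\sim E\eta_0/\eta_2=C$.
\end{proof}

\section{A divisibility property}
\label{sec:div}

We keep the setting of Section \ref{sec:rel}, and our aim is to show that $-2\notin J$. Let $\uy'$
be the minimal point that follows $\uy_0$ in the sequence $(\ux_i)$. By (M2), after changing its
sign if necessary, we have $\uy_1=K_0\uy'+t\uy_0$ for an integer $t$ prime to $K_0$. Thus
\begin{equation}
\label{eq:K}
 d_0=K_0\,\uy'(F_{-1}),\qquad F_{-1}\eta_1=K_0F_{-1}\eta_{\uy'}+tB_{-1},\qquad
 \log|\uy'(F_{-1})|\le m_0 .
\end{equation}
The last bound comes from Proposition \ref{prop:field}~(ii), since $\log\norm{\uy'}=h_0+l$.
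Reducing the identity of Proposition \ref{prop:rel} modulo $K_0$, we deduce that
\begin{equation}
\label{eq:Kdiv}
 K_0\ \text{ divides }\ d_1g'.
\end{equation}

\begin{lemma}
\label{lem:par}
If $-2\in J$, then $A_{-1}\sim A$.
\end{lemma}

\begin{proof}
The integer $\mu=\uy_0(P_{-2})$ is non-zero because $U_{-2}\ne U_{-1}$. By
Proposition \ref{prop:field}~(i), the element $D=d_0P_{-2}\eta_0-\mu F_{-1}\eta_1$ is a linear
polynomial of $\bZ[T]$. By \eqref{eq:K}, it is congruent to a multiple of $B$ modulo $K_0$. So
$[D,B]/K_0$ is an integer, and the logarithm of its absolute value is at most
\begin{equation}
\label{eq:D}
 \max\{b+m_0+1+p_{-2}-l,\ \ b+\log|\mu|+h_{-1}-l_1\}.
\end{equation}
Since $-2\in J$, we have $h_{-1}\ge l_{-2}+l_{-3}\ge(1+\iota)l_{-2}$, thus
$p_{-2}\le\kappa l_{-2}\le(\theta-1)h_{-1}$. We also have $m_0+1\le\theta l-\iota h_{-1}$. So the
first term of \eqref{eq:D} is at most
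\[
 b+(\theta-1)l-(1-\kappa)(l+\beta_{-1})\le\kappa b-0.0104\,l<0 .
\]
Next, $x_{-1}-p_{-2}\ge l_{-2}+l_{-3}\ge(\iota+\iota^2)l_{-1}$, and so \eqref{eq:P} gives
\[
 \log|\mu|+h_{-1}\le2h_{-1}+k_{-1}-(\iota+\iota^2)l_{-1}\le1.451\,u_{-1}.
\]
Hence the second term of \eqref{eq:D} is at most $0.02+1.451(\theta l-1)-\iota(1+l)<0$.

It follows that $D=qB_{-1}=qF_{-1}\eta_0$ for some $q\in\bQ$. Then $d_0P_{-2}-qF_{-1}$ kills
$\uy_{-1}$, and its product by $\eta_0$ is $\mu F_{-1}\eta_1$. Lemma \ref{lem:prop} with $n=0$ gives
the result.
\end{proof}

In this situation, $C$ must have a large content. The precise statement is as follows.

\begin{lemma}
\label{lem:content}
If $A_{-1}\sim A$, then $[A,C^*]$ divides $K_{-1}gd_0$.
\end{lemma}

\begin{proof}
Write $A_{-1}=s'A$ and $A_1=sA$, and put $d=\gcd(s',g')$. Let $\Lambda=\bZ[T]_{\le2}\subset\bK$, and
let $\Lambda^\vee$ be its dual lattice for the form $\tr{\zeta\zeta'}$. Under the natural isomorphism
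$\Lambda^\vee\simeq\bZ^3$, the elements $\eta_j$ and $T\eta_j$ correspond to $\uy_j^-$ and $\uy_j^+$.
By \eqref{eq:minors}, the subgroup $\Gamma$ generated by $\eta_{-1},T\eta_{-1},\eta_0,T\eta_0$ thus
has index $K_{-1}d$ in $\Lambda^\vee$. By \eqref{eq:AB}, multiplication by $(g's/d)\eta_2/\eta_0$
sends
\[
 \eta_0\ \text{ to }\ (g's/d)\,\eta_2\qquad\text{and}\qquad\eta_{-1}\ \text{ to }\ (s'g/d)\,\eta_1 ,
\]
so it maps $\Gamma$ into $\Lambda^\vee$. Therefore $\zeta=K_{-1}g's\,\eta_2/\eta_0$ satisfies
$\zeta\Lambda^\vee\subseteq\Lambda^\vee$ and, by duality, $\zeta\Lambda\subseteq\Lambda$.

For $G\in\Lambda$, the representative of $TG$ is $TG-\tr{G}P$. As $P$ is primitive, it lies in
$\Lambda$ only if $\tr{G}\in\bZ$. Applying this to $\zeta$ and $T\zeta$, we find that
$C'=\tr{\zeta}T-\tr{T\zeta}$ belongs to $\bZ[T]$. For each linear $G$, we have
$[C',G]=\tr{\zeta G}$. Since $\zeta C\sim E$ is linear, we get $[C',C]=0$, so $C'$ is an integer
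multiple of $C^*$. Finally, \eqref{eq:AB} gives
\[
 \zeta A=K_{-1}g'B_1\eta_1/\eta_0=K_{-1}gF_{-1}\eta_1,
\]
and thus $[C',A]=K_{-1}gd_0$.
\end{proof}

\begin{proposition}
\label{prop:alt}
We have $-2\notin J$.
\end{proposition}

\begin{proof}
Suppose that $-2\in J$, so that both lemmas apply. Put $z=\log|[A,C^*]|$. By \eqref{eq:K} and
\eqref{eq:br2}, we have
\begin{equation}
\label{eq:z}
 z\le e+\log|g|+\log K_0,\qquad N(C^*)=v(A)+z,\qquad v(C^*)=N(A)+\omega-z .
\end{equation}
As $\log K_0\le\sigma$ and $l_2=1+l+\sigma-\beta_1$, Lemma \ref{lem:C}~(ii) gives
\begin{equation}
\label{eq:omega}
 \omega-z\ge\log|g'/g|-v(B)-\beta_1+1+2l-(x_0+m_0+e).
\end{equation}
By \eqref{eq:AB}, the integers $\uy_0(A_{-1})$ and $\uy_{-1}(B_{-1})$ are equal. When we estimate them
by \eqref{eq:pair}, the error terms are negligible because $\tau(B)<x_{-1}$ and $N(A_{-1})<l$. Hence
\begin{equation}
\label{eq:vA-}
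 v(A_{-1})=x_0-x_{-1}+v(B)-\log|g'| .
\end{equation}
Since $-1\in J$, we also have
\begin{equation}
\label{eq:x-}
 (1+\iota)l_{-1}\le x_{-1}\le(1+\theta)u_{-2}\le1+\theta .
\end{equation}
We will apply Lemma \ref{lem:Q} first to $(C^*)^2$ and then to $Q=AC^*$.

\smallskip
\emph{Step 1: a lower bound for $\tau(A)$.} Lemma \ref{lem:w} gives $N(A)\ge\lambda v(A_{-1})$, and
\eqref{eq:b} gives $(1-\lambda)v(B)+\log|g|\le\theta\beta_1$. So \eqref{eq:z}--\eqref{eq:x-} yield
\[
 v(C^*)\ge2l-(1-\lambda)x_0-m_0-e-(1+\theta)\beta_1 .
\]
Using \eqref{eq:R1}, \eqref{eq:num} and $l\le R$, we deduce that
\[
 v(C^*)-x_0/2\ge2l-1.077(1+\theta)(\theta l-1)-0.06\ge0.015 .
\]
If $2N(C^*)<l$, then Lemmas \ref{lem:Q} and \ref{lem:w} give $2\lambda l\le2N(C^*)\le x_0-l$. This is
impossible, as $x_0\le1.816\,l$ by \eqref{eq:R1}. Therefore $v(A)\ge l/2-z$, and Lemma \ref{lem:w}
gives
\begin{equation}
\label{eq:tau}
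 \tau(A)\ge(1+\lambda)(l/2-z).
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $v(Q)$.} We have $v(Q)=\tau(A)+\omega-z$. By \eqref{eq:b} and
\eqref{eq:R2},
\[
 (1+\lambda)\sigma+(2+\lambda)\log|g|+v(B)+\beta_1\le(1+\lambda)\sigma+(3+\lambda)\beta_1
 \le(1+\lambda)(R-l).
\]
Combining this with \eqref{eq:z}, \eqref{eq:omega}, \eqref{eq:tau} and \eqref{eq:R1}, we obtain
\begin{align*}
 v(Q)&\ge(1+\lambda)\big(l/2-(\kappa l-1)-(R-l)\big)+1+2l-(1+\theta)(\theta l-1)\\
 &\ge2.386+0.025\,l>x_{-1}.
\end{align*}

\smallskip
\emph{Step 3: an upper bound for $N(Q)$.} We have $N(Q)=\tau(A)+z$. Lemma \ref{lem:C}~(iii) and
\eqref{eq:br2} give
\[
 N(A_{-1})\le e+N(E)+b+v(B)-2\log|d_1| .
\]
We add \eqref{eq:vA-} and the bound \eqref{eq:z} for $z$. By \eqref{eq:Kdiv}, the term $\log K_0$ is
absorbed by $-\log|d_1^2g'|$. Since $x_0+m_0\le(1+\theta)l_{-1}+e$, Lemma \ref{lem:C}~(i) and
\eqref{eq:b} then yield
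\[
 N(Q)+x_{-1}\le\Sigma+(1+\theta)l_{-1},\qquad\text{where}\quad
 \Sigma=x_2-l_2+\beta_1-l+3e+2b/\lambda .
\]
By \eqref{eq:R2}, we have
\[
 x_2-l_2+\beta_1\le1+(\theta-1)h_1+(2-\theta)\beta_1\le1.97189-0.68\,\beta_1 .
\]
Bounding $e$ by \eqref{eq:R1} and using $l_{-1}\ge\iota(l+\beta_{-1})$, we get
\[
 \Sigma-(1-\kappa)l_{-1}\le0.60948\,l-1.02811-0.68\,\beta_1-2.47\,\beta_{-1}+4.73\,b\le-0.0008 ,
\]
because $l\le R-3.657\beta_1$ and $b\le\min\{\beta_{-1},\beta_1\}$. This is the inequality that
dictates our choice of $\theta$. It shows that
\begin{equation}
\label{eq:NQ}
 N(Q)+x_{-1}<(2+\iota)l_{-1}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:x-} and \eqref{eq:NQ}, we have $N(Q)<l_{-1}$. In view of
Step 2, Lemma \ref{lem:Q} gives $N(Q)\le x_{-1}-l_{-1}$. Then \eqref{eq:NQ} and \eqref{eq:R1} give
\[
 2N(Q)\le(1+\iota)(\theta l-1-e).
\]
On the other hand, $z\le e+\sigma+\beta_1\le e+R-l$, so \eqref{eq:tau} gives
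\[
 2N(Q)\ge(1+\lambda)l-2\lambda(e+R-l).
\]
Together, these imply that $0.092\,l\ge0.307$, against $l\le R$.
\end{proof}

\section{Final contradiction}
\label{sec:final}

By Proposition \ref{prop:first}, Lemma \ref{lem:two} and Proposition \ref{prop:alt}, the large
indices outside of $J$ are exactly those of one parity. Section \ref{sec:rel} applies to each such
$n$, and we denote by $C_n$ the corresponding polynomial $C$. Since $B_{n-1}\sim B_{n+1}$, the
polynomial $B$ is now independent of $n$ up to sign. In particular, $N(B)$ and $v(B)$ are bounded.

\begin{lemma}
\label{lem:box}
For large $n\notin J$, we have
\begin{gather*}
 h_{n-1}\le1.0099\,l_n,\qquad x_n+m_n\le1.7513\,l_n,\qquad x_n-p_{n-2}\ge1.3486\,l_n,\\
 1.6046\,l_n\le l_{n+2}\le h_{n+1}\le Rl_n,\qquad v(A_n)\ge0.434\,l_n,\qquad
 \tau(A_n)\le0.924\,l_n .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\rho=1/(1+\kappa)\cong0.614390$. From $h_{n-1}\ge p_{n-2}+l_{n-2}$ and
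$p_{n-2}\le\kappa l_{n-2}$, we get
\[
 p_n\ge h_{n-1}-p_{n-2}\ge\rho h_{n-1}\ge\rho l_n .
\]
As $u_{n-1}\ge\iota h_{n-1}$, both $\theta l_n$ and $x_n-p_{n-2}$ are at least
$(\iota+\rho)h_{n-1}$. This gives the first and third bounds. It also gives the second one, since
\[
 x_n+m_n=h_n+h_{n-1}-p_n\le\theta l_n+\frac{(1-\rho)\theta}{\iota+\rho}\,l_n .
\]
Next, $h_{n+1}\ge p_n+l_n$, and \eqref{eq:R2} gives $h_{n+1}\le p_n/(1-\kappa)\le Rl_n$ as well as
\[
 \theta l_{n+2}\ge(1+\iota)h_{n+1}-p_n\ge(1+\iota+\iota\rho)l_n .
\]
Finally, \eqref{eq:ABest} gives $v(A_n)\ge l_n+\iota(1+\rho)l_n-x_n$, while Lemma \ref{lem:C}~(i) and
\eqref{eq:R2} give $\tau(A_n)\le\theta l_{n+2}+p_n+m_n-2l_n\le(\theta R+\kappa-2)l_n$.
\end{proof}

\begin{lemma}
\label{lem:key}
For large $n\notin J$, we have $C_n\not\sim A_{n+2}$ and $N(C_n^*)\ge0.434\,l_{n+2}$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:box} and \ref{lem:w} give
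$\tau(A_{n-2})\le0.576\,l_n<0.434(1+\lambda)l_n\le\tau(A_n)$. By \eqref{eq:br2}, the integer
$[A_{n-2},A_n^*]$ is then non-zero, and $N(A_n^*)\ge v(A_{n-2})\ge0.257\,l_n$. So
$\tau(A_n)\ge0.691\,l_n$, and Lemma \ref{lem:C}~(ii) gives
\[
 \tau(C_n)\ge l_{n+2}-0.061\,l_n\ge0.96\,l_{n+2}>\tau(A_{n+2}).
\]
A second application of \eqref{eq:br2} shows that $[A_{n+2},C_n^*]\ne0$ and that
$N(C_n^*)\ge v(A_{n+2})$.
\end{proof}

We now let $n\notin J$ run through a sequence along which the ratio $r=l_{n+2}/l_n$ tends to its
upper limit over all $n\notin J$. We shift $n$ to $0$, work in the field $\bK$ of $U_0$, and take
$l_0$ as the unit. Then
\begin{equation}
\label{eq:r}
 1.6046\le r\le R,\qquad l_2=r,\qquad l_{-2}\ge1/r,\qquad1/r^2\le l_{-4}\le0.3884 .
\end{equation}
From here on we neglect errors that are $o(l_0)$, which the numerical margins below allow.

Since $Q_2$ and $TQ_2$ kill $\uy_2$, the product $Q_2\eta_2$ is orthogonal to $1$ and $T$ in $\bK$, so
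it is a non-zero rational number. Thus
\begin{equation}
\label{eq:BQ}
 Q_2\sim1/\eta_2\qquad\text{and}\qquad F_1\sim BQ_2\qquad\text{in }\bK.
\end{equation}
Let $\uw$ be the point of $U_0$ with $\eta_\uw=Q_2\eta_0^2$. It is proportional to the point
$\Xi(\uy_0,\uy_1,\uy_2)$ of \cite[\S9]{R2025}, although we will not use this. Roy states there that
this point lies in $U_{-5}$ when $\lambda=\lambda_3$. We need a stronger property.

\begin{proposition}
\label{prop:w}
The point $\uw$ belongs to the plane $W_{-5}$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:field}~(iv) with $i=0$ and $j=2$. The maximum there is its first term,
since $x_0\ge1+\iota$ and $x_2+l_2\le4.64$. The choices $F=Q_2$ and $F=TQ_2$, with $h=p_0+x_2-l_2$,
produce $\uw^-$ and $\uw^+$. So $\uw\in\bZ^4$ and, as $x_2\le\theta l_2+p_0$, we have
\begin{equation}
\label{eq:w}
\begin{aligned}
 \log L(\uw)&\le2\kappa+(\theta-1)R-2\le-0.134,\\
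 \log\norm{\uw}&\le\kappa+2x_0-2r\le4.1303-2r .
\end{aligned}
\end{equation}
The choice $F=F_1$, with $h=h_1$, produces a point $\uz\in\bZ^3$ with $\log L(\uz)\le R-2$ and
$\log\norm{\uz}\le2x_0-u_1-r$. By \eqref{eq:pair}, Lemma \ref{lem:Q} and \eqref{eq:r}, we get
\[
 \log|\uz(Q_{-4})|\le\max\big\{R-2+0.7513\,l_{-4},\ \ 3.5026-(1+\iota)r-2/r^2\big\}\le-0.02 .
\]
Hence $\uz(Q_{-4})=0$. By \eqref{eq:BQ}, this means that $BQ_{-4}$ kills $\uw$. The relation
\eqref{eq:BQ} also shows that $BQ_2$ kills $W_1$. For the same reason, $BQ_{-4}$ kills $W_{-5}$.

Suppose that $\uw\notin W_{-5}$. Then $W_{-5}+\bR\uw$ is the hyperplane killed by the primitive
polynomial $BQ_{-4}^*$. By Lemma \ref{lem:Q}, the logarithm of its height is at least $u_{-5}$. On
the other hand, writing $\uy_{-4}=\ux_i$, this height is at most
\[
 \norm{\ux_{i-1}\wedge\ux_i\wedge\uw}\ll X_iL_{i-1}L(\uw)+\norm{\uw}L_{i-1}L_i .
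\]
As $u_{-5}\ge\iota h_{-5}\ge\iota l_{-4}$, we deduce from \eqref{eq:w} that
\[
 0\le\max\big\{(1-\iota)h_{-5}-0.134,\ \ 4.1303-2r-(1+2\iota)/r^2\big\}.
\]
This is false: by Lemma \ref{lem:box} and \eqref{eq:r}, both terms are at most $-0.02$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mu=\uy_0(P_{-4})$. By Proposition \ref{prop:field}~(i),
\[
 G=d_1P_{-4}\eta_0-\mu F_0\eta_2
\]
is a linear polynomial of $\bZ[T]$. We first show that $G\ne0$. The class of $P_{-4}$ in $\bK$ is
non-zero because $p_{-4}<p_0$. So, if $G=0$, Proposition \ref{prop:rel} gives
$P_{-4}\eta_0\sim F_{-1}\eta_1$. Let $\uy$ be the point of $U_0$ with $\eta_\uy=A_0/F_{-1}$. It is
killed by $F_{-1}$, and also by $P_{-4}$ since $P_{-4}\eta_\uy\sim A_0\eta_1/\eta_0=B_0$ is linear.
Thus $\uy$ lies in $W_{-1}$ and in $U_{-2}\cap U_{-4}=W_{-3}$. As $\varphi_{-1}(\uy)=A_0$,
Lemma \ref{lem:C}~(iv) applied at the index $-2$ gives $C_{-2}\sim A_0$, against Lemma \ref{lem:key}.

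So $G\ne0$, and Proposition \ref{prop:field}~(i) yields
\[
 0\le N(G)\le\max\big\{\log|d_1|+p_0+p_{-4}-1,\ \ \log|\mu|+h_0-r\big\}.
\]
By \eqref{eq:d}, \eqref{eq:num} and \eqref{eq:r}, the first term is at most
$(1.093+0.3884)\kappa-1<0$. We bound the second one by \eqref{eq:P} and Lemma \ref{lem:box}, noting
that $P_{-4}=\pm P_{-3}$. This gives
\begin{equation}
\label{eq:G}
 N(G)\le x_0-(x_{-2}-p_{-4})-l_{-2}+\theta-r\le1.7513-2.3486/r+\theta-r .
\end{equation}

By Proposition \ref{prop:w}, the point $\uw$ lies in $U_{-4}$, so $\tr{P_{-4}\eta_0^2/\eta_2}=0$. Since
$\tr{F_0\eta_0}=0$, it follows that $\tr{G\eta_0/\eta_2}=0$. Thus $G/\eta_2$ kills both $\uy_0$ and
$\uy_2$. Comparing with \eqref{eq:CE}, we obtain $G\eta_0/\eta_2\sim C_0$, and therefore
\[
 F_1G\eta_0=B_1G\eta_0/\eta_2\sim BC_0 .
\]
The left hand side has integer coefficients, so it is a non-zero integer multiple of $BC_0^*$. By
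Proposition \ref{prop:field}~(iii), we conclude that $N(C_0^*)\le N(G)+h_1-1$. Here $h_1=r+\beta_1$,
and \eqref{eq:R2} gives $\theta\beta_1\le\kappa-(1-\kappa)r$, whence $\beta_1\le0.4609-0.2734\,r$.
With Lemma \ref{lem:key} and \eqref{eq:G}, this leads to
\[
 0.7074\,r+\frac{2.3486}{r}\le2.5741 .
\]
But the left hand side is at least $2\sqrt{0.7074\times2.3486}>2.577$.

So the hypotheses of Theorem \ref{thm:Roy} cannot hold with $\lambda=1/2.3619$, nor therefore with any
larger value of $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
D.~Badziahin, Upper bounds for the uniform simultaneous Diophantine exponents,
\emph{Mathematika} \textbf{68} (2022); arXiv:2107.11134.

\bibitem{BL}
Y.~Bugeaud and M.~Laurent, Exponents of Diophantine approximation and Sturmian continued
fractions, \emph{Ann.\ Inst.\ Fourier} \textbf{55} (2005), 773--804.

\bibitem{DS}
H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by algebraic integers,
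\emph{Acta Arith.} \textbf{15} (1969), 393--416.

\bibitem{La}
M.~Laurent, Simultaneous rational approximation to the successive powers of a real number,
\emph{Indag.\ Math.} \textbf{14} (2003), 45--53.

\bibitem{PR}
A.~Po\"els and D.~Roy, Simultaneous rational approximation to successive powers of a real
number, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{375} (2022); arXiv:2109.14141.

\bibitem{R2004}
D.~Roy, Approximation to real numbers by cubic algebraic integers I,
\emph{Proc.\ London Math.\ Soc.} \textbf{88} (2004), 42--62.

\bibitem{R2008}
D.~Roy, On simultaneous rational approximations to a real number, its square, and its cube,
\emph{Acta Arith.} \textbf{133} (2008), 185--197; arXiv:0712.2304.

\bibitem{R2025}
D.~Roy, On simultaneous approximation to a real number, its square, and its cube, II,
\emph{Acta Arith.} \textbf{218} (2025), 357--383; arXiv:2407.03226.

\bibitem{Schl}
J.~Schleischitz, On geometry of numbers and uniform rational approximation to the Veronese
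curve, arXiv:1911.03215.

\bibitem{Sc}
W.~M.~Schmidt, \emph{Diophantine Approximations and Diophantine Equations},
Lecture Notes in Math.\ 1467, Springer, 1991.

\bibitem{Wo}
M.~M.~Wood, Rings and ideals parameterized by binary $n$-ic forms,
\emph{J.\ London Math.\ Soc.} \textbf{83} (2011), 208--231.

\end{thebibliography}

\end{document}
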